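\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}[thm]{Remark}

\newcommand{\Lap}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[A short proof of the Nikolskii inequality]
{A short proof of the Nikolskii inequality on compact homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A17; Secondary 43A85, 22E30}
\keywords{Nikolskii inequality, compact homogeneous space, Casimir operator,
products of eigenfunctions}

\begin{document}

\begin{abstract}
We give a short proof of the Nikolskii inequality of Nursultanov, Ruzhansky
and Tikhonov on compact homogeneous spaces, for all $0<p<q\le\infty$, with
the same constant and the same case of equality. The main step is the exact
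bound for the degree of a product of trigonometric polynomials. We obtain it
by applying the Leibniz rule once, to an extremal pair of functions. The proof
uses neither the structure theory of representations nor interpolation of
operators.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the comparison of $L^p$-norms of trigonometric
polynomials on a compact homogeneous manifold $G/K$. Our aim is to derive the
known estimate, constant included, from the Leibniz rule and the
Cauchy--Schwarz inequality.

On the circle, a trigonometric polynomial $T$ of degree at most $L\ge1$
satisfies
\[
\|T\|_q\le C L^{1/p-1/q}\|T\|_p,\qquad 1\le p<q\le\infty,
\]
by the work of Jackson \cite{Jackson} for $q=\infty$ and of Nikolskii
\cite{Nikolskii} in general. For tori and Euclidean spaces we refer to
\cite{Timan,NW}, for spheres to \cite{DGT}, and for the history to the survey
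\cite{Gorbachev}. Pesenson \cite{Pesenson} obtained inequalities of this type
on compact homogeneous manifolds. Nursultanov, Ruzhansky and Tikhonov
\cite[Theorem 3.1]{NRT} then proved the explicit estimate
\begin{equation}\label{EQ:intro}
\|T\|_q\le N(\rho L)^{\frac1p-\frac1q}\|T\|_p,\qquad
0<p<q\le\infty,\quad \rho=\lceil p/2\rceil,
\end{equation}
where $N$ counts the eigenvalues of $(1-\Lap_{G/K})^{1/2}$. They made it the
basis of their embedding theorems for Besov and related spaces.

Two of the ideas behind \eqref{EQ:intro} are classical, and we keep them. The
first is to apply an $L^2$--$L^\infty$ estimate to the power $T^\rho$; see
\cite{Timan,NW,NRT}. The second is that the reproducing kernel of an invariant
space is constant on the diagonal; see \cite[Ch.~IV]{SW} and \cite{Gine}.
Together they make the matrix Fourier calculations, the Hausdorff--Young
inequality and the division into cases in \cite{NRT} unnecessary. They leave
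one real difficulty, which is to show that $T^\rho$ has degree at most
$\rho L$. We know of two earlier approaches to it.

In \cite{NRT} this fact is referred, in one sentence, to the decomposition of
tensor products and to characters on a maximal torus. The standard way to
complete that argument uses the theorem of the highest weight, the formula for
the Casimir eigenvalue in terms of the highest weight, and a comparison of
these eigenvalues over the constituents of a tensor product; see
\cite[Ch.~V]{Knapp} for these tools.

Geller and Pesenson \cite[Section 6]{GP}, see also \cite[Theorem 7.1]{PG},
avoid root systems. They expand high powers of the Laplacian of a product by
the Leibniz rule and let the power tend to infinity. They find that a product
of two functions of frequency at most $a$ has frequency at most
$2a\sqrt{\dim G}$. The factor $\sqrt{\dim G}$ is too large for
\eqref{EQ:intro}. The bound $2a$ is noted for tori, spheres and projective
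spaces in \cite[Section 8]{FFP}.

We take from \cite{GP} the idea of applying the Leibniz rule to the vector
fields generated by the group, but we apply the Laplacian only once. Given an
eigenfunction $\varphi$ of frequency $\mu$, we maximise $|(fh,\varphi)|$ over
unit vectors $f$ and $h$ of frequencies at most $a$ and $b$. The maximum $A$
satisfies
\[
\mu^2A\le(a+b)^2A,
\]
so it vanishes when $\mu>a+b$. This gives the exact product bound on every
$G/K$, whether or not $G$ is connected. The bound itself is known, as explained
above. The contribution of this note is its proof, which we have not found in
the literature.

Section \ref{SEC:Laplacian} fixes the notation. Section \ref{SEC:Nikolskii}
contains the whole proof of \eqref{EQ:intro} and of its sharpness. In Section
\ref{SEC:groups} we read off from that proof the refinement for groups given
in \cite[Theorem 4.2]{NRT}.

Throughout, functions are complex-valued, $\lceil t\rceil$ is the least integer
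$\ge t$, and $(\cdot,\cdot)$ is the inner product of $L^2$.

\section{The Laplacian on homogeneous spaces}
\label{SEC:Laplacian}

Here we recall the standard definitions. Let $G$ be a compact Lie group, $K$ a
closed subgroup, $M=G/K$ and $o=eK$. All norms $\|\cdot\|_p$ refer to the
invariant probability measure on $M$. Fix an $\Ad(G)$-invariant inner product
on the Lie algebra of $G$ and an orthonormal basis $Y_1,\dots,Y_d$, and put
\[
X_jf(x)=\frac{\dd}{\dd t}f(\exp(tY_j)x)\Big|_{t=0},\qquad
\Lap=\sum_{j=1}^dX_j^2.
\]
The Casimir element $\sum_jY_j^2$ does not depend on the orthonormal basis, so
it is fixed by $\Ad(G)$. Hence $\Lap$ commutes with the translations
$f\mapsto f(g\,\cdot)$, $g\in G$. For the same reason the Laplacian of $G$ can
be written with right-invariant as well as with left-invariant fields, so
$\Lap$ is the operator $\Lap_{G/K}$ of \cite{NRT}.

The fields $X_j$ preserve the measure and span each tangent space. Thus $\Lap$
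is symmetric and elliptic, and $(-\Lap f,f)=\sum_j\|X_jf\|_2^2$. By the spectral
theorem for such operators (see \cite{Shubin}), $L^2(M)$ has an orthonormal
basis of smooth eigenfunctions of $\Lap$, with finitely many eigenvalues,
counted with multiplicity, in each bounded interval. If
$-\Lap\varphi=\mu^2\varphi$ with $\mu\ge0$, we call $\mu$ the \emph{frequency}
of $\varphi$.

For $a\ge0$ let $E_a$ be the span of the eigenfunctions of frequency at most
$a$. This space is finite-dimensional and invariant under translations, hence
also under each $X_j$ and under $\Lap$. Expanding in eigenfunctions gives
\begin{equation}\label{EQ:Bernstein}
\|\Lap f\|_2\le a^2\|f\|_2,\qquad
\sum_{j=1}^d\|X_jf\|_2^2=(-\Lap f,f)\le a^2\|f\|_2^2,\qquad f\in E_a.
\end{equation}

The space $\Pi_L$ of \emph{trigonometric polynomials of degree at most $L$} is
spanned by the eigenfunctions of $(1-\Lap)^{1/2}$ with eigenvalue at most $L$.
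It is zero for $L<1$, so we always take $L\ge1$. Then
\[
\Pi_L=E_{\sqrt{L^2-1}},\qquad N(L):=\dim\Pi_L .
\]
As in \cite{NRT}, the estimate in terms of $N$ is converted into a power of $L$
by Weyl's law (see \cite{Shubin}): with $n=\dim M$,
\begin{equation}\label{EQ:Weyl}
\lim_{L\to\infty}\frac{N(L)}{L^n}=C_0:=
(2\pi)^{-n}\int_{\sigma_1(x,\omega)<1}\dd x\,\dd\omega .
\end{equation}
Here $\sigma_1$ is the principal symbol of $(1-\Lap)^{1/2}$ and
$\dd x\,\dd\omega$ is the symplectic volume on $T^*M$. We use \eqref{EQ:Weyl}
for this conversion only.

\section{Nikolskii inequality on homogeneous spaces}
\label{SEC:Nikolskii}

We now state and prove the theorem of \cite{NRT}. Given an orthonormal basis
$(e_i)$ of $\Pi_L$, define the \emph{Dirichlet kernel} by
\begin{equation}\label{EQ:Dirichlet}
D=\sum_{i=1}^{N(L)}\overline{e_i(o)}\,e_i .
\end{equation}
It represents evaluation at $o$ on $\Pi_L$, so it does not depend on the basis.

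\begin{thm}\label{THM:main}
Suppose that $0<p<q\le\infty$, and put $\rho=\lceil p/2\rceil$. For all $L\ge1$
and $T\in\Pi_L$,
\begin{equation}\label{EQ:N}
\|T\|_q\le N(\rho L)^{\frac1p-\frac1q}\|T\|_p .
\end{equation}
If $C_1>C_0$, then for all sufficiently large $L$ and all $T\in\Pi_L$,
\begin{equation}\label{EQ:N2}
\|T\|_q\le(C_1\rho^n)^{\frac1p-\frac1q}L^{n(\frac1p-\frac1q)}\|T\|_p .
\end{equation}
When $(p,q)=(2,\infty)$, equality holds in \eqref{EQ:N} for $T=D$, so the
constant is the best possible.
\end{thm}

\begin{remark}\rm
To match the notation of \cite{NRT}, take for $(e_i)$ the Peter--Weyl basis
$\sqrt{d_\xi}\,\xi_{ij}$, where $\langle\xi\rangle\le L$, $1\le i\le d_\xi$ and
$1\le j\le k_\xi$. The elements of $\Pi_L$ are then the polynomials $T_L$ of
that paper. Since $\xi_{ij}(o)=\delta_{ij}$, formula \eqref{EQ:Dirichlet}
becomes $D=\sum_{\langle\xi\rangle\le L}d_\xi\sum_{j\le k_\xi}\xi_{jj}$, which
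is the kernel used there. The proof below does not need this description.
\end{remark}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Since $\rho\ge1$, estimate \eqref{EQ:N2} is immediate from \eqref{EQ:N} and
\eqref{EQ:Weyl}. We prove the rest in four steps.

\medskip
\noindent\underline{Step 1.} Products. We claim that
\begin{equation}\label{EQ:product}
uv\in E_{a+b}\qquad\text{for all } u\in E_a,\ v\in E_b .
\end{equation}
Let $\varphi$ be an eigenfunction of frequency $\mu>a+b$. By compactness, choose
$f\in E_a$ and $h\in E_b$ with $\|f\|_2=\|h\|_2=1$ which maximise
$A=|(fh,\varphi)|$. Then
\[
|(uv,\varphi)|\le A\|u\|_2\|v\|_2\qquad\text{for all } u\in E_a,\ v\in E_b .
\]
This bound applies to every term in the Leibniz formula
\[
\Lap(fh)=(\Lap f)h+2\sum_j(X_jf)(X_jh)+f\,\Lap h,
\]
because $\Lap$ and the $X_j$ preserve $E_a$ and $E_b$. By the symmetry of
$\Lap$, the Cauchy--Schwarz inequality and \eqref{EQ:Bernstein},
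\begin{align*}
\mu^2A=|(\Lap(fh),\varphi)|
&\le A\Big(\|\Lap f\|_2+2\sum_j\|X_jf\|_2\|X_jh\|_2+\|\Lap h\|_2\Big)\\
&\le A\,(a^2+2ab+b^2).
\end{align*}
Hence $A=0$. So each product $uv$ is orthogonal to all eigenfunctions of
frequency greater than $a+b$, which is \eqref{EQ:product}.

Taking $a=\sqrt{L^2-1}$ and iterating, we get
$T^\rho\in E_{\rho a}\subset\Pi_{\rho L}$, since $1+\rho^2a^2\le\rho^2L^2$.

\medskip
\noindent\underline{Step 2.} Point values. Let $V\subset C(M)$ be a
finite-dimensional translation-invariant space with orthonormal basis $(e_i)$.
By the Cauchy--Schwarz inequality and its case of equality,
\[
\sum_i|e_i(x)|^2=\max\big\{|u(x)|^2:\ u\in V,\ \|u\|_2\le1\big\}.
\]
The right-hand side does not depend on $x$, because $G$ acts transitively on $M$
and isometrically on $V$. Integrating over $M$ identifies its value:
\begin{equation}\label{EQ:kernel}
\sum_i|e_i(x)|^2=\dim V,\qquad\text{and so}\qquad
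\|u\|_\infty^2\le\dim V\,\|u\|_2^2\quad\text{for } u\in V.
\end{equation}

\medskip
\noindent\underline{Step 3.} The inequality. Let $T\ne0$. By Step 1 we may apply
\eqref{EQ:kernel} to $u=T^\rho$ and $V=\Pi_{\rho L}$. Writing $N=\dim V$ and
using $p\le2\rho$, we obtain
\[
\|T\|_\infty^{2\rho}\le N\int_M|T|^{2\rho}
\le N\,\|T\|_\infty^{2\rho-p}\,\|T\|_p^p .
\]
Thus $\|T\|_\infty\le N^{1/p}\|T\|_p$, which is \eqref{EQ:N} for $q=\infty$.
For $q<\infty$ it follows that
\[
\|T\|_q\le\|T\|_\infty^{1-p/q}\|T\|_p^{p/q}\le N^{\frac1p-\frac1q}\|T\|_p .
\]

\medskip
\noindent\underline{Step 4.} Equality. By \eqref{EQ:Dirichlet} and
\eqref{EQ:kernel}, $D(o)=\|D\|_2^2=N(L)$. Therefore
$\|D\|_\infty\ge N(L)^{1/2}\|D\|_2$, and \eqref{EQ:N} is the opposite
inequality.
\end{proof}

\begin{remark}\rm
The frequency $a+b$ in \eqref{EQ:product} cannot be lowered in general, as
$e^{iax}e^{ibx}$ on the circle shows for positive integers $a,b$. Also, using
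$V=E_{\rho a}$ in Step 3 gives \eqref{EQ:N} with
$N\big(\sqrt{1+\rho^2(L^2-1)}\big)$ in place of $N(\rho L)$.
\end{remark}

\section{Refined Nikolskii inequality on groups}
\label{SEC:groups}

Steps 2 and 3 work for any finite-dimensional translation-invariant space
$V\subset C(M)$ containing $T^\rho$. They give
\begin{equation}\label{EQ:general}
\|T\|_q\le(\dim V)^{\frac1p-\frac1q}\|T\|_p .
\end{equation}
We apply this with $M=G$ to recover \cite[Theorem 4.2]{NRT}. Its statement
involves the Fourier coefficients
$\widehat f(\xi)=\int_Gf(x)\xi(x)^*\,\dd x$, where $\xi$ runs over the
irreducible unitary representations of $G$ up to equivalence, and $d_\xi$ is the
dimension of $\xi$.

\begin{thm}\label{THM:groups}
With $p,q,\rho$ as in Theorem \ref{THM:main}, every trigonometric polynomial $T$
on $G$ satisfies
\[
\|T\|_q\le\Big(\sum_{\widehat{T^\rho}(\xi)\ne0}d_\xi^2\Big)^{\frac1p-\frac1q}
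\|T\|_p .
\]
For $(p,q)=(2,\infty)$ and any finite set $\Lambda$ of such representations,
equality holds for $T=\sum_{\xi\in\Lambda}d_\xi\Tr\xi$.
\end{thm}

\begin{proof}
By Step 1, $T^\rho$ is a trigonometric polynomial. It therefore lies in the span
$V$ of the matrix coefficients of the finitely many $\xi$ with
$\widehat{T^\rho}(\xi)\ne0$. This space is translation-invariant and has
dimension $\sum d_\xi^2$, so \eqref{EQ:general} applies. For
$T=\sum_{\xi\in\Lambda}d_\xi\Tr\xi$, the Schur orthogonality relations give
$T(e)=\|T\|_2^2=\sum_{\xi\in\Lambda}d_\xi^2$, and equality follows as in Step 4.
\end{proof}

\end{document}
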